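\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand*{\thesubsection}{\thesection\alph{subsection}}

\newcommand{\wot}{\textup{\texttt{WOT}}}
\newcommand{\sot}{\textup{\texttt{SOT}}}
\newcommand{\sote}{\textup{\texttt{SOT}}\ensuremath{^{*}}}
\newcommand{\bbx}{\mathcal B_1(X)}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\pss}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Eigenvalues of typical contractions]{Eigenvalues of typical contractions on $\ell_p$ and $c_0$:\\ a short proof}
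\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grivaux, Matheron and Menet proved that, for the Strong Operator Topology, a typical contraction $T$ on $c_0$ or on $\ell_p$, $p>2$, has no eigenvalue, and that in the second case $(MT)^*$ is hypercyclic for any given $M>1$. We give a short elementary proof, which yields hypercyclicity on $c_0$ as well. One further lemma shows that for every $1<p\neq2<\infty$, the Weak, Strong and Strong$^*$ Operator Topologies have the same comeager sets of $\ell_p$-contractions. This extends the theorem to $1<p<2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $X$ is one of the real or complex spaces $\ell_p$, $1\le p<\infty$, or $c_0$, and $\bbx$ is the set of operators on $X$ of norm at most $1$. We use three topologies on $\bbx$. The \emph{Weak Operator Topology} (\wot) and the \emph{Strong Operator Topology} (\sot) are those of pointwise convergence, weak and in norm respectively. For the \emph{Strong$^*$ Operator Topology} (\sote), both the operators and their adjoints must converge pointwise in norm. A property is \emph{typical} for a topology if the contractions which have it form a comeager set.

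On the complex Hilbert space, a \wot-typical contraction is unitary (Eisner \cite{E}), and an \sot-typical one is a copy of the backward shift of infinite multiplicity (Eisner and M\'atrai \cite{EM}). The latter has many eigenvalues, hence many invariant subspaces. Grivaux, Matheron and Menet \cite{GMM} asked whether this persists on the other classical sequence spaces. They showed that it does on $\ell_1$, and their main theorem says that eigenvalues disappear on $c_0$ and on $\ell_p$, $p>2$.

The two halves of that theorem have long and unrelated proofs. For $c_0$, a winning strategy is built in a Banach--Mazur game. For $\ell_p$, typicality is transferred from \sote\ to \sot. The transfer rests on \cite[Proposition 5.15]{GMM}, which approximates a given matrix by one that has an essentially unique norming vector $x$, such that neither $x$ nor its image has a zero coordinate. In \cite{GMM2}, the same authors recast the transfer in terms of points of continuity of the identity map, and note that the argument still depends heavily on results of \cite{GMM}.

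Our aim is to prove the theorem without these constructions. The idea is to treat \emph{one row of the matrix at a time}. A single additional column suffices for one row, and the Baire Category Theorem then takes care of all rows together. On $c_0$, it is enough to give every row norm $1$. In both cases the proof ends with the same shift operator.

\subsection{Notations and standard facts}
Except in Section \ref{Sl1}, we assume that $X\ne\ell_1$.

\smallskip
- The canonical basis of $X$ is $(e_j)_{j\ge0}$, the coordinate functionals are $(f_j)_{j\ge0}$, and $x_j:=\pss{f_j}{x}$. We put $E_N:=[e_0,\dots,e_N]$, $E_N^*:=[f_0,\dots,f_N]$ and $F_N:=[e_j;\,j>N]$, where brackets denote closed linear spans. The canonical projection onto $E_N$ is $P_N$.

\smallskip
- The \emph{columns} of $T$ are the vectors $Te_k$, and its \emph{rows} are the functionals $T^*f_k$. In $\bbx$, convergence for \wot\ is convergence of each matrix entry, convergence for \sot\ is norm convergence of each column, and convergence for \sote\ is norm convergence of each column and each row. The last two topologies are Polish (see \cite[Section 3]{GMM}).

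\smallskip
- For a map into a metric space, the points where the oscillation is less than a given number form an open set. Hence the points of continuity form a $G_\delta$ set.

\smallskip
- An operator is \emph{hypercyclic} if it has a dense orbit. By Birkhoff's theorem \cite[Theorem 1.16]{GEP}, an operator $S$ on a separable Banach space is hypercyclic if, for all non-empty open sets $U,V$, there is an $n$ with $S^n(U)\cap V\ne\emptyset$.

\smallskip
- An \emph{$N$-block} is an operator $A$ with $A=P_NAP_N$ and $\|A\|<1$. We write
\begin{align*}
\cU_N(A,\delta)&:=\{T\in\bbx;\ \|(T-A)P_N\|<\delta\},\\
\cU_N^*(A,\delta)&:=\{T\in\cU_N(A,\delta);\ \|P_N(T-A)\|<\delta\}.
\end{align*}
For any $T_0\in\bbx$, the $N$-blocks $(1-\frac1N)P_NT_0P_N$ tend to $T_0$ for \sote. Therefore a non-empty \sot-open (resp.\ \sote-open) set contains, for every large $N$, a set $\cU_N(A,\delta)$ (resp.\ $\cU^*_N(A,\delta)$) in which $A$ is an $N$-block. We call these \emph{basic sets}.

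\section{Main results}

In Section \ref{Smain}, we prove the following theorem, using nothing beyond the facts just listed.

\begin{theorem}\label{main}
Let $X=c_0$ or $X=\ell_p$ with $p>2$, and let $M>1$. For a typical $T\in(\bbx,\sot)$, the operator $(MT)^*$ is hypercyclic on $X^*$. In particular, a typical $T\in(\bbx,\sot)$ has no eigenvalue.
\end{theorem}

This contains the main theorem of \cite{GMM} (Theorem 2.3 there). On $c_0$ it says more: only the absence of eigenvalues was obtained in \cite{GMM}, and hypercyclicity was left open in Question 8.5. Along the way we recover the transfer principle \cite[Theorem 5.12 and Corollary 5.13]{GMM}.

\begin{theorem}\label{transfer}
Let $X=\ell_p$ with $p>2$. The \sot-interior of an \sote-open set $\cO\subseteq\bbx$ is \sote-dense in $\cO$. Consequently, every \sote-comeager subset of $\bbx$ is \sot-comeager.
\end{theorem}

The two sections after that are supplements, and play no part in the proofs of these theorems. In Section \ref{Ssmall}, we treat columns instead of rows, and obtain the next result.

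\begin{theorem}\label{all}
Let $X=\ell_p$ with $1<p<\infty$ and $p\ne2$. All topologies on $\bbx$ between \wot\ and \sote\ have the same dense sets and the same comeager sets.
\end{theorem}

\begin{corollary}\label{small}
Theorem \ref{main} also holds for $X=\ell_p$ with $1<p<2$.
\end{corollary}

Theorem \ref{all} answers \cite[Question 1.1]{GMM2} and \cite[Question 8.6]{GMM}, and Corollary \ref{small} settles the rest of \cite[Question 8.5]{GMM}. To our knowledge, Theorem \ref{all} was known only for the real spaces $\ell_3$ and $\ell_{3/2}$ \cite[Theorem 1.3]{GMM2}.

Finally, Section \ref{Sl1} gives a brief proof of the opposite behaviour on $\ell_1$, which is \cite[Theorem 2.2]{GMM}.

\begin{theorem}\label{l1}
Let $X=\ell_1$. For a typical $T\in(\bbx,\sot)$, the adjoint $T^*$ is a non-surjective isometry, and $T-\lambda$ is surjective with infinite-dimensional kernel whenever $|\lambda|<1$.
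\end{theorem}

\section{\sot-typical contractions on $\ell_p$, $p>2$, and on $c_0$}\label{Smain}

Let $\cR_k$ be the set of points of continuity of the $k$-th row map
\[
(\bbx,\wot)\longrightarrow(X^*,\|\cdot\|),\qquad T\longmapsto T^*f_k,
\]
and let $\cR:=\bigcap_{k\ge0}\cR_k$. If $T\to B$ for \sot\ and $B\in\cR$, then the rows of $T$ converge as well as its columns, so $T\to B$ for \sote. Thus we have the following.

\begin{fact}\label{interior}
If $\cO\subseteq\bbx$ is \sote-open, then $\cO\cap\cR$ is contained in the \sot-interior of $\cO$.
\end{fact}

This use of points of continuity is taken from \cite[Section 2]{GMM2}. We first produce elements of $\cR$, and then apply Fact \ref{interior} to the open sets which express hypercyclicity.

\subsection{Continuity of the rows}
The first lemma is a one-row form of estimates from \cite{GMM}; see Proposition 5.16 and Fact 5.8 there.

\begin{lemma}\label{row}
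Let $B\in\bbx$ and $k\ge0$. Then $B\in\cR_k$ in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $X=\ell_p$ with $p>2$, and some finitely supported $x$ satisfies $\|Bx\|=\|x\|=1$ and $(Bx)_k\ne0$.
\item[\rm(b)] $X=c_0$ and $\|B^*f_k\|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_N(T)$ be the norm of the restriction of $T^*f_k$ to $F_N$. When $T\to B$ for \wot, the first $N+1$ entries of the row converge, so
\begin{equation}\label{tail}
\limsup\|T^*f_k-B^*f_k\|\le\rho_N(B)+\limsup\rho_N(T).
\end{equation}

(a) The parallelogram law and the convexity of $t\mapsto t^{p/2}$ give, for all scalars $a,b$,
\[
|a+b|^p+|a-b|^p\ge2(|a|^2+|b|^2)^{p/2}\ge2|a|^p+p|a|^{p-2}|b|^2 .
\]
Choose $N$ with $x\in E_N$. Let $T\in\bbx$, let $y\in F_N$ be a unit vector, and let $s>0$. Apply the inequality to each coordinate of $Tx\pm sTy$ and sum, keeping the last term only for the coordinate $k$:
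\[
2\|Tx\|^p+ps^2|(Tx)_k|^{p-2}|(Ty)_k|^2\le\|x+sy\|^p+\|x-sy\|^p=2+2s^p .
\]
Taking the supremum over $y$, we get
\[
p\,|(Tx)_k|^{p-2}\rho_N(T)^2\le 2s^{-2}(1-\|Tx\|^p)+2s^{p-2}.
\]
When $T\to B$ for \wot, we have $(Tx)_k\to(Bx)_k\ne0$, and $\|Tx\|\to1$ by weak lower semicontinuity of the norm. As $s$ is arbitrary and $p>2$, it follows that $\rho_N(T)\to0$, and in particular $\rho_N(B)=0$. So the right side of \eqref{tail} vanishes.

(b) The rows lie in the unit ball of $\ell_1$, so $\rho_N(T)\le1-\sum_{j\le N}|(Te_j)_k|$, and this bound tends to $\rho_N(B)$. The right side of \eqref{tail} is thus at most $2\rho_N(B)$, which tends to $0$ as $N\to\infty$.
\end{proof}

The next lemma replaces \cite[Proposition 5.15]{GMM}. Adjusting an extra column and changing a sign are devices found in the proof of \cite[Lemma 5.7]{GMM}, where they serve to control two newly added rows. Here they are applied to an arbitrary row of the given matrix.

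\begin{lemma}\label{column}
If $X=\ell_p$ with $p>2$, then $\cR$ is \sote-dense in $\bbx$.
\end{lemma}

\begin{proof}
Each $\cR_k$ is $G_\delta$ for \wot, hence for \sote. By the Baire Category Theorem, it suffices to show that $\cR_k$ meets every basic set $\cU_N^*(A,\delta)$ with $N\ge k$. Fix $0<\eta<\min(\delta,1-\|A\|)$, and put
\[
B_tx:=Ax+x_{N+1}(\eta e_k+te_{N+1}).
\]
Since $\|B_0\|<1\le\|B_1\|$, there is a $t$ for which $B:=B_t$ has norm $1$. We have $(B-A)P_N=0$ and $\|P_N(B-A)\|=\eta$, so $B\in\cU^*_N(A,\delta)$.

As $B=BP_{N+1}$, some unit vector $x\in E_{N+1}$ satisfies $\|Bx\|=1$, and $x_{N+1}\ne0$ because $\|A\|<1$. Let $x'$ be the unit vector obtained by changing the sign of $x_{N+1}$. Then
\[
|(Bx')_j|=|(Bx)_j|\quad\text{for }j\ne k,\qquad (Bx')_k=(Bx)_k-2\eta x_{N+1}.
\]
If $(Bx)_k$ were $0$, we would have $\|Bx'\|>\|Bx\|=1$. So $(Bx)_k\ne0$, and $B\in\cR_k$ by Lemma \ref{row}.
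\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
The set $\cO\cap\cR$ is \sote-dense in $\cO$ by Lemma \ref{column}, and lies in the \sot-interior of $\cO$ by Fact \ref{interior}. It follows that an \sote-open set which is dense for either topology contains a dense \sot-open set. Countable intersections give the second assertion.
\end{proof}

\subsection{Attaching a shift}
Fix $M>1$. For non-empty open sets $U,V\subseteq X^*$, let
\[
\cO_{U,V}:=\{T\in\bbx;\ (MT^*)^n(U)\cap V\ne\emptyset\text{ for some }n\ge1\}.
\]
This set is \sote-open, since the maps $T\mapsto T^{*n}u$ are \sote-continuous on $\bbx$. Part (a) below is known, and attaching a shift to a finite matrix is the usual way to prove it; see \cite[Section 2]{Mem}, \cite[Proposition 5.14]{GMM} and \cite[Section 3]{LL}. We add a diagonal entry $c$, which makes the same construction work on $c_0$.

\begin{lemma}\label{shift}
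{\rm(a)} If $X=\ell_p$ with $1<p<\infty$, then $\cO_{U,V}$ is \sote-dense in $\bbx$.

{\rm(b)} If $X=c_0$, then $\cO_{U,V}\cap\cR$ is \sot-dense in $\bbx$.
\end{lemma}

\begin{proof}
Choose finitely supported $u\in U$ and $v\in V$, and $r>0$ such that $U$ contains the closed ball of centre $u$ and radius $2r$. Suppose that $u,v\in E_m^*$, and that $A=P_mAP_m$ is an operator with $\|A^n\|\to0$. The functionals
\[
w_n:=r^{-1}(M^{-n}v-A^{*n}u)\in E_m^*
\]
tend to $0$. Given $n\ge1$ and $c\in[0,1]$, define $T$ on $X$ by
\[
Tx:=Ax+\bigl(\pss{w_n}{x}+c\,x_{m+1}\bigr)e_{m+1}+\sum_{j>m}x_je_{j+1}.
\]
Then $\|(T-A)P_m\|=\|w_n\|$ and $P_m(T-A)=0$. The rows of $T$ are
\[
T^*f_j=A^*f_j\ \ (j\le m),\qquad T^*f_{m+1}=w_n+cf_{m+1},\qquad T^*f_{j+1}=f_j\ \ (j>m).
\]
Hence $T^{*n}f_{m+n}=w_n+cf_{m+1}$ and $T^{*n}f_{m+n+1}=f_{m+1}$. So $u':=u+r(f_{m+n}-cf_{m+n+1})$, which belongs to $U$, satisfies
\[
(MT^*)^nu'=M^n(A^{*n}u+rw_n)=v.
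\]
Therefore $T\in\cO_{U,V}$ as soon as $\|T\|\le1$. It remains to choose $A$, $c$ and $n$.

(a) Given a basic set $\cU_m^*(A,\delta)$ with $u,v\in E_m^*$, take this $A$ and $c:=0$. Then
\[
\|Tx\|^p\le(\|A\|^p+\|w_n\|^p)\|P_mx\|^p+\|x-P_mx\|^p.
\]
For large $n$, the operator $T$ is thus a contraction, and it belongs to $\cU_m^*(A,\delta)$.

(b) Given a basic set $\cU_N(A_0,\delta)$ with $u,v\in E_N^*$, take $m:=N+2$ and
\[
Ax:=A_0x+x_{N+1}\sum_{j\le N}(1-\|A_0^*f_j\|)\,e_j+\frac{x_{N+1}+x_{N+2}}2\,(e_{N+1}-e_{N+2}).
\]
The rows $0,\dots,m$ of $A$ have norm $1$, and $AP_N=A_0$. Moreover $A^2$ has range in $E_N$, so $A^n=A_0^{n-2}A^2\to0$. Take $n$ with $\|w_n\|<\min(\delta,1)$, and $c:=1-\|w_n\|$. Every row of $T$ now has norm $1$. So $T$ is a contraction of $c_0$, it belongs to $\cU_N(A_0,\delta)$, and it belongs to $\cR$ by Lemma \ref{row}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
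Each set $\cO_{U,V}\cap\cR$ is \sot-dense. On $c_0$ this is Lemma \ref{shift}(b); on $\ell_p$ it follows from Lemmas \ref{column} and \ref{shift}(a), since $\cO_{U,V}$ is \sote-open. By Fact \ref{interior}, $\cO_{U,V}$ contains a dense \sot-open set. Let $U$ and $V$ run through a countable basis of $X^*$. A typical $T$ lies in all the corresponding sets $\cO_{U,V}$, and then $(MT)^*$ is hypercyclic by Birkhoff's theorem.

Suppose that such a $T$ satisfies $Tx=\lambda x$ with $x\ne0$, and let $u\in X^*$ have a dense orbit under $MT^*$. Then the numbers $\pss{(MT^*)^nu}{x}=(M\lambda)^n\pss{u}{x}$ are dense in the scalar field. This is impossible, since their moduli form a monotone sequence. \qed

\section{\sot-typical contractions on $\ell_p$, $1<p<2$}\label{Ssmall}

By duality, the rows of an operator on $\ell_p$, $p<2$, are the columns of an operator on the conjugate space. So we keep $p>2$ and study columns. Let $\cC$ be the set of points at which all the maps $T\mapsto Te_k$ are continuous from $(\bbx,\wot)$ to $(X,\|\cdot\|)$.

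It is shown in \cite[Proposition 2.14]{GMM2} that an operator of norm $1$ belongs to $\cC$ if its norming vectors span a dense subspace. Guided by this, we use a matrix which has small columns and yet a spanning set of norming vectors.

Let $n$ be a power of $2$, let $b_0,\dots,b_{n-1}$ be the canonical basis of $\ell_p^n$, and let $H$ be the Sylvester--Hadamard matrix of order $n$. It is symmetric, its entries are $\pm1$, those of row $0$ are all $1$, and $H^2=nI$. Put $h_a:=Hb_a$ and $G:=n^{1/p-1}H$. The classical estimate
\[
\|Hz\|_p\le\|Hz\|_2=n^{1/2}\|z\|_2\le n^{1-1/p}\|z\|_p
\]
shows that $G$ is a contraction of $\ell_p^n$. Since $Hh_a=nb_a$, we also have
\begin{equation}\label{had}
\|Gh_a\|^p=\|h_a\|^p=n,\qquad \frac1n\sum_ah_a=b_0,\qquad \|Gb_0\|=n^{2/p-1}.
\end{equation}

\begin{lemma}\label{hadamard}
If $X=\ell_p$ with $p>2$, then $\cC$ is a dense $G_\delta$ subset of $(\bbx,\sote)$.
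\end{lemma}

\begin{proof}
Fix $k\ge0$ and $\varepsilon>0$. The points at which $T\mapsto Te_k$ has \wot-oscillation less than $3\varepsilon$ form a \wot-open, hence \sote-open, set. By the Baire Category Theorem, it suffices to find such a point $B$ in each basic set $\cU_N^*(A,\delta)$ with $N\ge k$.

Consider the finite families $\varphi_1,\dots,\varphi_m\in E_N^*$ such that
\[
g(x):=\|x\|^p-\|Ax\|^p-\sum_{i}|\varphi_i(x)|^p\ge0\qquad\text{for all }x\in E_N.
\]
The sums $\sum_i|\varphi_i(e_k)|^p$ are at most $1$. Fix a family whose sum is within $\varepsilon^p$ of their supremum. Then
\begin{equation}\label{max}
\text{every $\varphi\in E_N^*$ with $|\varphi|^p\le g$ on $E_N$ satisfies $|\varphi(e_k)|\le\varepsilon$,}
\end{equation}
because $\varphi$ can be appended to the family.

Choose $n$ with $n^{2/p-1}<\delta$. Put $L:=N+mn$, and view $E_L$ as the $\ell_p$-sum of $E_N$ and $m$ copies of $\ell_p^n$. Let $Q$ be the projection of $\ell_p^n$ which deletes the coordinate $0$. Define $B=P_LBP_L$ by
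\[
B(x,z_1,\dots,z_m):=\bigl(Ax,\ G(\varphi_1(x)b_0+Qz_1),\ \dots,\ G(\varphi_m(x)b_0+Qz_m)\bigr).
\]
This is a contraction, since $\|G\|\le1$ and $g\ge0$. Also $P_N(B-A)=0$ and $\|(B-A)P_N\|\le\|Gb_0\|<\delta$, so $B\in\cU^*_N(A,\delta)$.

For $x\in E_N$ and $0\le a<n$, let $x^a:=(x,\varphi_1(x)Qh_a,\dots,\varphi_m(x)Qh_a)$. Since $b_0+Qh_a=h_a$, it follows from \eqref{had} that
\begin{equation}\label{avg}
\|x^a\|^p-\|Bx^a\|^p=g(x)\qquad\text{and}\qquad\frac1n\sum_ax^a=x.
\end{equation}
Now consider the seminorm on $E_L$ given by
\[
q(y):=\limsup\|Ty-By\|,\qquad\text{as $T\to B$ in }(\bbx,\wot).
\]
We have $P_LTy\to By$ in norm, and $\|Ty-P_LTy\|^p\le\|y\|^p-\|P_LTy\|^p$. Hence $q(y)^p\le\|y\|^p-\|By\|^p$. By \eqref{avg} and convexity, $q(x)^p\le g(x)$ for every $x\in E_N$. The Hahn--Banach Theorem provides $\varphi\in E_N^*$ with $|\varphi|\le q$ on $E_N$ and $\varphi(e_k)=q(e_k)$. So $q(e_k)\le\varepsilon$ by \eqref{max}, and the oscillation at $B$ is at most $2\varepsilon$.
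\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Passing to adjoints is a homeomorphism for both \wot\ and \sote, so it is harmless to prove the following claim for $p>2$ only: every non-empty \sote-open set has non-empty \wot-interior. By Lemmas \ref{column} and \ref{hadamard}, $\cR$ and $\cC$ are dense $G_\delta$ sets for \sote. So $\cR\cap\cC$ meets the open set in question. At a point of $\cR\cap\cC$ every \sote-neighbourhood is a \wot-neighbourhood, and the claim follows.

Thus all topologies between \wot\ and \sote\ have the same sets with non-empty interior, and hence the same dense sets. A set is nowhere dense exactly when each set with non-empty interior has a subset with non-empty interior which misses it. So these topologies have the same nowhere dense sets, and the same comeager sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
Each $\cO_{U,V}$ is \sote-comeager by Lemma \ref{shift}(a), hence \sot-comeager by Theorem \ref{all}. Conclude as in the proof of Theorem \ref{main}.
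\end{proof}

\section{\sot-typical contractions on $\ell_1$}\label{Sl1}

\begin{proof}[Proof of Theorem \ref{l1}]
The map $T\mapsto(Te_j)_{j\ge0}$ identifies $(\bbx,\sot)$ with a countable power of the closed unit ball $B_X$. The sequences which visit a given non-empty open subset of $B_X$ form a dense open set. So the columns of a typical $T$ are dense in $B_X$, and they remain so when finitely many are removed. Fix such a $T$. For $u\in X^*$ we have $\|T^*u\|=\sup_j|\pss{u}{Te_j}|=\|u\|$, so $T^*$ is an isometry.

Let $|\lambda|<1$ and $N\ge0$. For each $i\ge0$, choose $j_i>N$ with $\|Te_{j_i}-e_i\|\le(1-|\lambda|)/2$. The formula $Re_i:=e_{j_i}$ defines a contraction $R$ with range in $F_N$, and
\[
\|(T-\lambda)R-I\|\le(1-|\lambda|)/2+|\lambda|<1.
\]
Hence $(T-\lambda)R$ is invertible, and $T-\lambda$ maps $F_N$ onto $X$. In particular, each $x\in E_N$ can be completed by some $y\in F_N$ so that $(T-\lambda)(x+y)=0$. Thus $\dim\ker(T-\lambda)>N$ for every $N$. Taking $\lambda=0$, we see that $T$ is not injective, so $T^*$ is not surjective.
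\end{proof}

\section{Further remarks and questions}

\begin{remark}
The inequality $p>2$ is used in two limits: $s^{p-2}\to0$ as $s\to0$ in Lemma \ref{row}, and $n^{2/p-1}\to0$ as $n\to\infty$ in Lemma \ref{hadamard}. Both fail for $p=2$, as they must in view of \cite{E} and \cite{EM}.
\end{remark}

\begin{remark}
Theorem \ref{transfer} is false on $c_0$. The set $\{T\in\mathcal B_1(c_0);\ \|T^*f_0\|<1\}$ is non-empty and \sote-open. Its \sot-interior is empty, because the proof of Lemma \ref{shift}(b) shows that the operators whose rows all have norm $1$ are \sot-dense. This is why, on $c_0$, the shift has to be built inside $\cR$.
\end{remark}

The question in the title of \cite{GMM} is not settled here. On $\ell_p$ with $1<p\ne2<\infty$, Theorem \ref{all} shows that its answer is the same for \wot, \sot\ and \sote, while Theorem \ref{main} and Corollary \ref{small} show that eigenvectors cannot provide a positive one.

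\begin{question}[{\cite[Question 8.4]{GMM}}]
Is the existence of a non-trivial closed invariant subspace an \sot-typical property of contractions on the complex spaces $c_0$ and $\ell_p$, $1<p\ne2<\infty$?
\end{question}

\end{document}
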